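# On the Complexity of Finite-Horizon Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Value iteration computes the optimal $H$-step payoff of a Markov decision process (MDP), together with an optimal policy. For $H$ in binary, Balaji, Kiefer, Novotný, Pérez and Shirmohammadi proved that finding an optimal first action is EXPTIME-complete. They left open the complexity of comparing the payoff with a threshold. We prove that both problems are EXPTIME-complete already for *one fixed MDP*, with the horizon as the only input. This MDP has a single state with a choice, and the choice is whether to stop. For step-bounded reachability, we show that the threshold problem is EXPTIME-complete, that approximation is PSPACE-complete when the precision is given in binary, and that it takes polynomial time when the precision is given in unary. Our construction also shows that it is undecidable whether value iteration ever reaches its fixed point.

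## 1 Introduction

A Markov decision process models a controller acting under random outcomes. In state $s$ the controller picks an action $a$, earns a reward $R(s,a)$, and moves to a state drawn from a distribution $P(s,a)$. Its aim is to maximize the expected sum of the first $H$ rewards, discounted by a factor $\gamma\in(0,1]$.

**Value iteration.** The optimal $t$-step payoffs satisfy $v_0=0$ and

$$v_{t+1}(s)=\max_{a}\Big\{R(s,a)+\gamma\sum_{s'}P(s,a)(s')\,v_t(s')\Big\},\tag{1}$$

see [14]. Value iteration evaluates this recurrence $H$ times, which takes exponential time when $H$ is written in binary. One can ask two questions about its output. Is a given action optimal in the first step? Is the value $v_H(s)$ at least a given threshold?

**Finite-horizon MDPs.** Papadimitriou and Tsitsiklis [13] proved P-completeness for short horizons and left binary horizons open. Tseng [17] gave a faster algorithm under a stability assumption. Balaji et al. [4] proved that the first question, called ValIt, is EXPTIME-complete. Their MDP depends on the instance and has many states with a choice. They posed the second question as an open problem, and we know of no later work that settles it.

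### Our Results

For every discount factor we construct a single MDP for which both questions are EXPTIME-complete (Theorem 1). The threshold is $0$ and the only input is $H$. Only one state has a choice, namely to stop or to continue. This number is optimal unless PSPACE = EXPTIME, because Markov chains can be evaluated in polynomial space [1, 4].

We then determine the complexity of the maximal probability of reaching a goal within $H$ steps, at three levels of precision (Theorem 2).

| Precision | Complexity |
|---|---|
| exact comparison with a threshold | EXPTIME-complete |
| additive error $\varepsilon$, given in binary | PSPACE-complete |
| additive error $\varepsilon$, with $1/\varepsilon$ in unary | polynomial time |

Finally, exact termination of value iteration is undecidable (Theorem 3).

### Challenges

**An unknown offset.** Recurrence (1) cannot subtract. Following [2], Balaji et al. represent each number as the difference between a variable and a common offset. This suffices for comparing two states. But the offset absorbs the results of maximizations, so it depends on the whole computation. A threshold has to be chosen without running that computation.

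**Short thresholds.** Polynomially many digits of a value can be approximated in polynomial space. In hard instances, the value must therefore agree with the threshold to far more digits than the threshold has. For reachability this is awkward: values increase with $H$, and the natural constructions introduce factors such as $(1-\delta)^H$, which have exponentially many digits.

**A single choice.** One state must perform all maximizations, although the transitions into and out of it do not depend on time.

### Our Techniques

Figure 1 shows the reductions. As in [4], the text starts from MDPs and works back to machines.

```
Turing machine --Prop. 8--> sweeping machine --Thm. 9--> monotone network
                                                               | Thm. 6
                                                               v
fixed MDP <--Lemma 4-- monotone system <--Sec. 3.1-- rectified recurrence
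                             | Sec. 4.3, using Prop. 7 and Lemma 5
                             v
                   reachability threshold
```
*Figure 1. The reductions behind Theorems 1 and 2(a).*

The main idea is to *cancel the offset in advance*. We simulate a machine that repeatedly pops an entire stack while pushing onto a second one. Each pop adds an error to the offset, and the error depends on the stack contents. We know how many steps into the next sweep each symbol will be popped. So the total error of that sweep can be computed while the stack is being built, and subtracted beforehand. The offset then returns to exactly zero in every sweep.

To use only one choice, we assign the maximizations to time slots whose pairwise differences are distinct. Each delay then connects just one pair of slots.

For reachability, we let the MDP compute exponentially many digits of a correction term, which cancels the factor $(1-\delta)^H$ to the required accuracy.

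### Significance

Theorem 1 strengthens the main theorem of [4] and answers its open question. Since P ≠ EXPTIME, it gives a specific optimal stopping problem that cannot be solved in time polynomial in $\log H$. Theorem 2 implies that PCTL model checking of MDPs with binary step bounds is EXPTIME-hard for a single bounded-reachability operator.

Varonka and Watanabe [18] ask whether one can decide if iterating a Bellman operator takes one given vector to another. They prove decidability in dimension two, when the target is not the fixed point, and when the two vectors are comparable. Theorem 3 shows that the general problem is undecidable for maximizing operators.

### Further Related Work

Coding stacks as rational numbers in a recurrent network is due to Siegelmann and Sontag [15]; see [5] for recent results on rectified networks. Those constructions use weights of both signs. Interleaving several sequences in one neuron with memory appears in [7].

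Our polynomial-space gadgets combine known ideas: clocks of prime length [16], the reading of maximum and average as disjunction and conjunction [8], and evaluation of quantifiers layer by layer along an exponentially long run [10, 11]. The polynomial-time approximation uses random deadlines, as in Carr [6], and an MDP analogue of a hitting-time bound for Markov chains [12].

## 2 Markov Decision Processes and Threshold Problems

An MDP has a finite set $S$ of states, a finite nonempty set of actions for each state, rational transition probabilities and rewards, and a rational discount factor $\gamma\in(0,1]$. Duplicating actions gives the model of [4], in which all states share one action set. An action is *optimal* at $s$ for horizon $t+1$ if it attains the maximum in (1).

Given an absorbing state *goal*, let $p_{\le t}(s)$ be the maximal probability of reaching it from $s$ within $t$ steps. For $s\ne\mathit{goal}$ this equals $v_t(s)$ when $\gamma=1$ and each action outside *goal* earns its probability of entering *goal*.

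Numbers are written in binary, and reductions are polynomial-time many-one. We write $x^+=\max(0,x)$, coordinatewise for vectors.

### 2.1 Finite-Horizon Problems

The **reward threshold problem** asks, given an MDP, $s$, $H$ and a rational $\theta$, whether $v_H(s)\ge\theta$. The **reachability threshold problem** asks whether $p_{\le H}(s)\ge\theta$. Their **gap versions** also receive a rational $\varepsilon>0$, with the promise that the value differs from $\theta$ by at least $\varepsilon$. Exact value iteration puts all these problems, and ValIt, in EXPTIME.

**Theorem 1.** *For every rational $\gamma\in(0,1]$ there is an MDP with discount factor $\gamma$ and states $s,s'$ such that:*

1. *Only $s$ has more than one action. Its actions are* go *and* stop*, and* stop *earns $0$ and leads to an absorbing state with reward $0$.*
2. *For all $H\ge1$,* go *is optimal at $s$ for horizon $H$ if and only if $v_H(s')\ge0$.*
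3. *The set $\{H: v_H(s')\ge0\}$ is EXPTIME-complete.*

*In particular, ValIt and the reward threshold problem are EXPTIME-complete even when the horizon is the only input.*

**Theorem 2.**

*(a) The reachability threshold problem is EXPTIME-complete.*

*(b) The gap versions of both threshold problems are PSPACE-complete.*

*(c) One can approximate $p_{\le H}(s)$ within $\varepsilon$ in time polynomial in the size of the MDP, $\log H$ and $1/\varepsilon$.*

Our reductions never produce ties, so strict thresholds are equally hard.

Part (a) cannot hold for a fixed MDP. There $p_{\le H}(s)$ increases to a rational limit at a geometric rate. A threshold below the limit is passed after a number of steps linear in its bit length, and one above it is never met. For the limit itself, the answer is a fixed monotone function of $H$.

The *reachability operator* of an MDP with absorbing states *goal* and *fail* acts on vectors indexed by the other states:
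$$\Phi(x)(s)=\max_a\Big\{P(s,a)(\mathit{goal})+\sum_{s'}P(s,a)(s')\,x(s')\Big\}.$$

**Theorem 3.** *For every rational $\gamma\in(0,1)$, it is undecidable whether a given MDP with discount factor $\gamma$ satisfies $v_{t+1}=v_t$ for some $t$. Moreover, there is a fixed reachability operator $\Phi$, contracting by a factor $1/2$, for which it is undecidable whether the orbit of a given rational vector in $[0,1]^d$ contains the fixed point.*

### 2.2 Connections to Monotone Systems

A *monotone system* has a finite set $I$ of variables and an initial vector $x_0\in\mathbb Q^I$, whose entries may be negative. Each variable has a finite nonempty set of linear forms with nonnegative rational coefficients. All variables are updated simultaneously: $x_{t+1}(i)$ is the maximum of $\ell(x_t)$ over the forms $\ell$ of $i$. We write $i\leftarrow\max(\ell,\ell',\dots)$.

The *weight* of a form is the sum of its coefficients. The weight of a system is the largest weight of its forms. A system is *normalized* if its weight is at most $1$ and $x_0\in[-1,1]^I$; its trajectory then stays in $[-1,1]^I$.

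Two variables that start at $\pm1$ and copy themselves let us use a constant term $c$, at a cost of $|c|$ in weight. Multiplying all forms by $\lambda>0$ and $x_0$ by $\kappa>0$ multiplies $x_t$ by $\kappa\lambda^t$. We call this *scaling*.

**Lemma 4.** *A monotone system of weight at most $\gamma$ yields an MDP with discount factor $\gamma$, states $I\cup\{\bot\}$ and one action per form, such that $v_t(i)=x_t(i)-x_0(i)$. Action $\ell$ is optimal at $i$ for horizon $t+1$ if and only if $\ell(x_t)=x_{t+1}(i)$.*

*Proof.* The state $\bot$ is absorbing with reward $0$. At $i$, action $\ell$ earns $\ell(x_0)-x_0(i)$. It moves to $j$ with probability $\ell_j/\gamma$, and to $\bot$ with the remaining probability. If the claim holds at time $t$, the term of $\ell$ in (1) is $\ell(x_0)-x_0(i)+\ell(x_t-x_0)=\ell(x_t)-x_0(i)$. ∎

The counterpart for reachability has an error term. Define

$$\xi(H,\delta)=\frac2\delta\Big(1-\frac{1-H\delta}{(1-\delta)^{H}}\Big),\qquad \xi_N(H,\delta)=2\sum_{i=2}^{N+1}(i-1)\binom{H+i-2}{i}\delta^{i-1}.$$

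**Lemma 5.** *Given a normalized system, $H\ge1$ and a rational $\delta>0$ with $H\delta\le1/4$, one can construct in polynomial time an MDP such that, for every variable $i$,*

$$p_{\le H+1}(i)-\frac{1+H\delta}{2}=\frac\delta4(1-\delta)^H\big(x_H(i)-\xi(H,\delta)\big).$$

*Moreover, $0\le\xi_N\le\xi\le4H^2\delta$ and $\xi-\xi_N\le4H^2\delta\,2^{-N}$.*

The proof is in Appendix A.

## 3 Rectified Recurrences and the Sign Problem

A *rectified recurrence* consists of an integer $K\ge3$, rationals $a_1,\dots,a_{K-1}\ge0$ and $c_0,\dots,c_{K-1}$, and rational initial values $u_{2-K},\dots,u_0$ with $u_0=0$. For $t\ge1$ it defines

$$w_t=\sum_{k=1}^{K-1}a_ku_{t-k}+c_{t\bmod K},\qquad u_t=w_t^+.\tag{2}$$

### 3.1 The Sign Problem

The **sign problem** of a recurrence asks, given $t$, whether $w_t\ge0$. Section 4 proves that it can be EXPTIME-hard.

**Theorem 6.** *There is a rectified recurrence such that every $L\in\mathrm{EXPTIME}$ has a polynomial-time function $f\ge1$ with $w_{f(\alpha)}\ge1$ for $\alpha\in L$ and $w_{f(\alpha)}\le-1$ for $\alpha\notin L$.*

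*Proof of Theorem 1.* We turn this recurrence into a monotone system with variables $s_0,\dots,s_{K-2}$, $o_0,\dots,o_{K-1}$ and $s'$. Their initial values are $x_0(s_k)=u_{-k}$, $x_0(o_r)=c_r$ and $x_0(s')=0$. With $\ell=\sum_{k=1}^{K-1}a_ks_{k-1}+o_1$, the updates are

$$s_0\leftarrow\max(0,\ell),\qquad s_k\leftarrow s_{k-1}\ \ (k\ge1),\qquad o_r\leftarrow o_{(r+1)\bmod K},\qquad s'\leftarrow\ell.\tag{3}$$

By induction, $x_t(s_k)=u_{t-k}$, $x_t(o_r)=c_{(t+r)\bmod K}$ and $\ell(x_t)=w_{t+1}$.

Multiply the forms by a rational $\lambda>0$ so that the weight is at most $\gamma$, and apply Lemma 4. Put $s=s_0$, and call its two actions *stop* and *go*. Since $x_0(s)=0$, *stop* earns $0$ and leads to $\bot$. We have $v_H(s')=\lambda^Hw_H$, and *go* is optimal for horizon $H$ exactly when $w_H\ge0$. Theorem 6 gives hardness. ∎

For $\gamma=1$ one can make all rewards nonnegative by adding a constant $c$ to them. The threshold then becomes $cH$.

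### 3.2 Exact Signals

The trajectories used above shrink geometrically under scaling. For Theorem 2 we also need signals that keep a fixed amplitude for exponentially many steps.

Let $\varphi$ be a Boolean circuit whose input is an $h$-bit number, and let $\mathsf Q_1,\dots,\mathsf Q_q$ be quantifiers, with $0\le q\le h$. For $0\le k<2^{h-q}$ define the truth value

$$\Psi(k)=\mathsf Q_qz_q\cdots\mathsf Q_1z_1\ \ \varphi\Big(k2^q+\sum_{i=1}^qz_i2^{i-1}\Big)\in\{0,1\}.$$

**Proposition 7.** *There is a polynomial $E$ with the following property. For every integer $e\ge E(|\varphi|+h)$ one can construct, in time polynomial in $|\varphi|+h+e$, a normalized system with a variable that*

- *has value $0$ or $2^{-e}$ at all times $t\le2^h$, and*
- *has value $2^{-e}\Psi(k)$ at time $(k+1)2^q+q$, whenever this time is at most $2^h$.*

*Its value at time $0$ can be prescribed.*

The proof is in Appendix B. Taking $q=0$ and shifting by one step, we obtain a variable with value $2^{-e}b(t)$ at all times $t<2^h$, for any Boolean function $b$ given by a circuit. We call it the *signal* of $b$.

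## 4 Main Reductions

A *sweeping machine* has a finite set $Q$ of control states, a finite alphabet $\Sigma$ and an end marker $\#\notin\Sigma$. Put $\Gamma=\Sigma\cup\{\#\}$. A configuration is a triple $(q,U,V)$ with stacks $U,V\in\Sigma^*\#$, whose tops are on the left.

Each *rule* $r=(q,\sigma)\in Q\times\Gamma$ is assigned a pair $(q',\tau)\in Q\times\Sigma$, except that a rule $(q,\#)$ may instead be *halting*. The steps are

$$(q,\sigma U,V)\to(q',U,\tau V)\quad(\sigma\in\Sigma),\qquad\qquad(q,\#,V)\to(q',\tau V,\#).$$

We call the second kind a *turn*. The machine starts in $(q_0,W\#,\#)$ for an initial word $W$. Thus it sweeps back and forth over a word, rewriting it and appending a letter at each turn.

**Proposition 8.**

*(a) There are a sweeping machine without halting rules, an initial word and a state $q_{\rm yes}$ with the following property. Every $L\in\mathrm{EXPTIME}$ has a polynomial-time function $f\ge1$ such that $\alpha\in L$ if and only if the state at time $f(\alpha)$ is $q_{\rm yes}$.*

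*(b) There is a sweeping machine for which halting on a given initial word is undecidable.*

The proof, in Appendix C, enumerates all inputs of a Turing machine on a fixed schedule.

### 4.1 From Sweeping Machines to Monotone Networks

**Theorem 9.** *For every sweeping machine there are matrices $B,C,D$ with nonnegative rational entries, defining $F(x)=C(Bx)^++Dx$, with the following property. From an initial word one can compute a rational vector $x_0$ whose orbit $x_t=F^t(x_0)$ satisfies:*

1. *All entries of $x_t$ lie in $[-2,2]$.*
2. *For each $q\in Q$ there is a coordinate that, until the machine halts, lies in $[0.9,1]$ when the state at time $t$ is $q$, and in $[-0.1,0]$ otherwise.*
3. *The orbit contains $0$ if and only if the machine halts.*

*Proof.*

**The encoding.** Write $\mathbf 1_\sigma$ and $\mathbf 1_q$ for unit vectors. To a stack we assign a vector in $\mathbb Q^\Gamma$ and a number:

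$$\begin{aligned}
\mathrm{code}(\#)&=\mathbf 1_\#,&\qquad \mathrm{code}(\sigma U)&=\mathbf 1_\sigma+\tfrac1{10}\mathrm{code}(U),\\
\Pi(\#)&=0,& \Pi(\sigma U)&=\tfrac1{10}\mathrm{code}(U)_\sigma+\tfrac1{1000}\Pi(U).
\end{aligned}$$

The coordinate of the top symbol in a code lies in $[1,10/9]$, and all other coordinates lie in $[0,1/9]$. Hence $0\le\Pi\le1/8$. The number $\Pi(U)$ measures the total error that popping $U$ will add to the offset.

A configuration $(q,U,V)$ is described by the vector of *registers*

$$y=(o,\ e,\ \mathit{in},\ \mathit{out},\ \pi)=\big(1,\ \mathbf 1_q,\ \mathrm{code}(U),\ \mathrm{code}(V),\ \Pi(V)\big).$$

The vector $x$ has two coordinates for each scalar register $j$. We maintain the invariant

$$x_{j,\pm}=z\pm y_j,\qquad z=-\tfrac1{10}\Pi(U)\in[-\tfrac1{80},0],\tag{4}$$

which also defines $x_0$.

**Encoding the rules.** For a rule $r=(q,\sigma)$ with assigned pair $(q',\tau)$, consider the linear form $\pi_\tau=\frac1{10}\mathit{out}_\tau+\frac1{1000}\pi$. Its value is $\Pi(\tau V)$. Define a linear map $L_r$ on the registers by

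$$L_r(y)=\begin{cases}
\big(o,\ \ o\mathbf 1_{q'},\ \ 10(\mathit{in}-o\mathbf 1_\sigma),\ \ o\mathbf 1_\tau+\frac1{10}\mathit{out},\ \ \pi_\tau\big)&\text{if }\sigma\in\Sigma,\\[2pt]
\big(o,\ \ o\mathbf 1_{q'},\ \ o\mathbf 1_\tau+\frac1{10}\mathit{out},\ \ o\mathbf 1_\#,\ \ 0\big)&\text{if }r\text{ is a turn.}
\end{cases}$$

For a halting rule put $L_r=0$. If $r$ is the applicable rule and is not halting, then $L_r(y)$ describes the next configuration. The *guard* of $r$ is the linear form

$$g_r=e_q+\mathit{in}_\sigma-\tfrac32o-\begin{cases}\frac1{1000}\pi_\tau&\text{if }r\text{ is a turn},\\0&\text{otherwise.}\end{cases}$$

The last term is the advance cancellation. Let $\|\ell\|$ be the sum of the absolute values of the coefficients of $\ell$. Then $\|g_r\|\le4$, and each coordinate of $L_r$ has $\|L_{r,j}\|\le20$.

**Removing negative coefficients.** For a form $\ell$ in the registers with $\|\ell\|\le500$, put

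$$\langle\ell\rangle(x)=\sum_{\ell_j>0}\ell_jx_{j,+}+\sum_{\ell_j<0}|\ell_j|x_{j,-}+\frac{500-\|\ell\|}2\,(x_{o,+}+x_{o,-}).$$

This form has nonnegative coefficients, and under (4) its value is $\ell(y)+500z$. Define

$$F(x)_{j,\pm}=\sum_{r}\Big(\big\langle100g_r\pm L_{r,j}\big\rangle(x)\Big)^++\langle-50\,o\rangle(x).$$

This map has the required shape.

**Correctness.** Assume (4). All registers lie in $[0,10/9]$, so $|L_{r,j}(y)|<23$ for all $r$ and $j$. Also $-7<500z\le0$.

If $r$ is not the applicable rule, then $e_q+\mathit{in}_\sigma\le10/9$, so $100g_r(y)<-38$. The argument of its summand is negative, and the summand vanishes.

If $r$ is the applicable rule, then $100g_r(y)>49$, so the argument is positive. For this rule we therefore have

$$F(x)_{j,\pm}=z'\pm L_{r,j}(y),\qquad z'=1000z+100\big(g_r(y)-\tfrac12\big).$$

It remains to compute $z'$.

- If $U=\sigma U'$ with $\sigma\in\Sigma$, then $g_r(y)-\frac12=\frac1{10}\mathrm{code}(U')_\sigma$. Hence $z'=-100\,\Pi(\sigma U')+10\,\mathrm{code}(U')_\sigma=-\frac1{10}\Pi(U')$.
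- If $r$ is a turn, then $z=0$ and $g_r(y)-\frac12=-\frac1{1000}\Pi(\tau V)$. Hence $z'=-\frac1{10}\Pi(\tau V)$.
- If $r$ is halting, then $z=0$ and $g_r(y)=\frac12$. Hence $z'=0$ and $F(x)=0$.

So (4) holds until the machine halts, and the orbit is $0$ afterwards. This gives item 1, and item 2 with the coordinate $(e_q,+)$. Item 3 follows because $x_{o,+}-x_{o,-}=2$ under (4). ∎

### 4.2 From Networks to a Single Recurrence

*Proof of Theorem 6.* Apply Theorem 9 to the machine of Proposition 8(a).

**A straight-line program.** Take vectors $X,G,X'$ of variables and a scalar $Y$. Initially $X=x_0+\mathbf2$, where $\mathbf2$ is the constant vector, and the other variables are $0$. One *pass* executes the following commands in order, one coordinate at a time:

$$\begin{aligned}
G&\leftarrow\big(B(X-\mathbf2)\big)^+,\\
X'&\leftarrow X^+,\\
X&\leftarrow\big(CG+D(X'-\mathbf2)+\mathbf2\big)^+,\\
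Y&\leftarrow\big(4(X_{\rm yes}-2)-2\big)^+.
\end{aligned}$$

Here $X_{\rm yes}$ is the coordinate for $q_{\rm yes}$. After $n$ passes we have $X=x_n+\mathbf2\ge0$. The argument of the last command in pass $n$ is at least $1$ if the state at time $n$ is $q_{\rm yes}$, and at most $-1$ otherwise. All variables stay in $[0,\beta]$ for some integer $\beta$.

Rename the scalar variables $y_1,\dots,y_m$ in order of execution. No command reads the variable it writes, so command $i$ has the form

$$y_i\leftarrow\Big(\sum_{j\ne i}\omega_{ij}y_j+b_i\Big)^+,\qquad\omega_{ij}\ge0.$$

**Time slots.** Let $K=2^{m+1}$. The differences $2^i-2^j$ with $1\le i,j\le m$ and $i\neq j$ are distinct and nonzero, and have absolute value below $K/2$. They are therefore distinct and nonzero modulo $K$. Define

$$a_k=\begin{cases}\omega_{ij}&\text{if }k\equiv2^i-2^j\pmod K,\\0&\text{otherwise,}\end{cases}\qquad c_r=\begin{cases}b_i&\text{if }r=2^i,\ 1\le i\le m,\\-\beta\sum_ka_k&\text{otherwise.}\end{cases}$$

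Let $u_{2^j-K}$ be the initial value of $y_j$. All other initial values, including $u_0$, are $0$.

We prove two claims together by induction on $t\ge1$:

- if $t$ is not congruent modulo $K$ to any of $2^1,\dots,2^m$, then $u_t=0$;
- if $t=(n-1)K+2^i$, then $w_t$ is the argument of command $i$ in pass $n$.

By the induction hypothesis, all earlier terms lie in $[0,\beta]$. In the first case this gives $w_t\le0$.

In the second case, a term $u_{t-k}$ with $1\le k<K$ can be nonzero only if $t-k\equiv2^j$ for some $j\ne i$. Each such $j$ determines exactly one $k$. For this $k$, the term $u_{t-k}$ is the current value of $y_j$, and $a_k=\omega_{ij}$. This proves the claims.

Thus $w_{(n-1)K+2^m}$ reports whether the state at time $n$ is $q_{\rm yes}$. Proposition 8(a) completes the proof. ∎

### 4.3 From the Sign Problem to Reachability

*Proof of Theorem 2(a).* Let $L\in\mathrm{EXPTIME}$, let $\alpha$ be an input, and let $T=f(\alpha)$ with $f$ from Theorem 6. Scale system (3) to a normalized system $\mathcal G$ of weight at most $1/2$, with trajectory $g_t$. For a constant $c\ge1$ we have $|g_T(s')|\ge2^{-cT}$, and $g_T(s')>0$ exactly when $\alpha\in L$.

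By Lemma 5, we need a variable whose value at a time $H$ lies above or below $\xi(H,\delta)$ according to this sign. We add a very accurate approximation of $\xi$ to the output of $\mathcal G$.

**Computing digits.** Let Digit be the set of quadruples $(h,d,N,j)$ such that the $j$-th binary digit after the point of the dyadic number $\xi_N(2^h,2^{-d})$ is $1$.

Iterated sums, iterated products and integer quotients are computable in logarithmic space [9]. Hence Digit is decidable in logarithmic space for unary inputs, and in polynomial space for binary inputs. By [16], given $n$ one can construct in time polynomial in $n$ a prenex quantified Boolean formula whose free variables encode four $(n+1)$-bit numbers and which expresses their membership in Digit. Let $q$ be its number of quantified variables.

**Parameters.** Choose $n$ minimal such that $N=2^n>cT+1$ and $n$ exceeds a sufficiently large constant. Put

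$$h=q+n+2,\qquad H=2^h,\qquad t_k=(k+1)2^q+q.$$

Then $t_N+2\le H$ and $T+2<H$.

We will apply Proposition 7 to several circuits. Their sizes are bounded by a fixed polynomial in $n$, whatever the values of the $(n+1)$-bit constants wired into them. We can therefore choose $e$, polynomial in $n$ and large enough for all of them, before fixing these constants. Put

$$m=e+n+2,\qquad d=m+2h+5,\qquad\varepsilon=2^{-e},\qquad\mu=2^{-m},\qquad\delta=2^{-d}.$$

Since $n$ is large, the numbers $h$, $d$, $N$ and $m+N+2$ all fit in $n+1$ bits. Also $4H^2\delta=\mu/8$, so Lemma 5 applies and $4\xi_N/\mu\le1/2$.

For $1\le k\le N$, let $d_k$ be digit number $m+N+3-k$ of $\xi_N$. Define $\beta_0=0$ and $\beta_k=(\beta_{k-1}+d_k)/2$. Then $\beta_N$ is $4\xi_N/\mu$ truncated to $N$ binary places. By Lemma 5,

$$0\le4\xi-\mu\beta_N<2\mu2^{-N}.\tag{5}$$

**Collecting the digits.** Let $\varphi(k2^q+z)$ evaluate the matrix of the formula above on $(h,d,N,m+N+3-k)$ and the assignment $z$ when $1\le k\le N$, and output $0$ otherwise. Proposition 7 gives a variable with value $\varepsilon D(t)$, where $D(t)\in\{0,1\}$ and $D(t_k)=d_k$.

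Let $b(t)=k+2$ if $t=t_k$ with $1\le k\le N$, and $b(t)=0$ otherwise. Proposition 7 also gives signals for the $n+1$ bits of $b(t)$. Add a variable with initial value $2\mu$ and update

$$\mathit{acc}\leftarrow\max\Big(\mathit{acc},\ \tfrac12\mathit{acc}+\mu\,b(t)+\tfrac\mu2D(t)\Big).$$

The last two terms form a nonnegative combination of signals, of weight less than $2^{n+1}\mu/\varepsilon=1/2$.

Outside the times $t_1,\dots,t_N$ the first form wins, because $\mathit{acc}\ge2\mu$. At time $t_k$, by induction, $\mathit{acc}=\mu(2k+\beta_{k-1})$. The second form then has the larger value $\mu(2k+2+\beta_k)$. Hence at time $H-1$ we have

$$\mathit{acc}=\mu(2N+2+\beta_N).$$

**Starting $\mathcal G$ late.** Let $\mathit{pulse}$ be the signal that equals $\varepsilon$ at time $H-T-2$ and $0$ at other times. Take a copy of $\mathcal G$ with initial vector $0$, and add $\frac14g_0(i)\cdot\mathit{pulse}$ to every form of each variable $i$.

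If $g_0(i)<0$, write this term as $\frac14|g_0(i)|(\overline{\mathit{pulse}}-\varepsilon)$, where $\overline{\mathit{pulse}}=\varepsilon-\mathit{pulse}$ is also a signal. All forms keep nonnegative coefficients and weight at most $1$.

The copy stays at $0$ until it takes the value $\frac\varepsilon4g_0$ at time $H-T-1$. So at time $H-1$ its variable $s'$ has the value $\hat g=\frac\varepsilon4g_T(s')$. Since $\varepsilon/4=N\mu$ and $N>cT+1$,

$$|\hat g|\ge N\mu2^{-cT}>2\mu2^{-N}.\tag{6}$$

**The output.** Add a last variable, with initial value $0$ and update

$$\mathit{res}\leftarrow\tfrac14\big(s'+\mathit{acc}-\mu(2N+2)\big).$$

The whole system is normalized and can be constructed in polynomial time. It satisfies

$$4\big(x_H(\mathit{res})-\xi\big)=\hat g-(4\xi-\mu\beta_N).$$

By (5) and (6), this has the sign of $\hat g$. In the MDP of Lemma 5, $p_{\le H+1}(\mathit{res})$ is therefore above $(1+H\delta)/2$ if $\alpha\in L$, and below it otherwise. ∎

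Parts (b) and (c) of Theorem 2 are proved in Appendix D, and Theorem 3 in Appendix E.

## 5 Conclusion

With the horizon in binary, the following problems are EXPTIME-complete:

- ValIt and the reward threshold problem, already for a fixed MDP whose only choice is whether to stop in one state;
- the reachability threshold problem;
- the sign problem for a fixed rectified recurrence.

The gap versions of the threshold problems are PSPACE-complete, and exact termination of value iteration is undecidable.

Our fixed MDP is very large, and we do not know the least number of states for which Theorem 1 holds. We also do not know whether Theorem 2(a) holds with only one state that has a choice.

# Technical Appendix

## A Proof of Lemma 5

The construction is a quantitative version of the reduction to reachability in [4]. Add a variable that starts at $0$ and copies itself, and use it to pad every form to weight exactly $1$.

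The states are the variables and two absorbing states, *goal* and *fail*. Each form $\ell$ of $i$ is an action that moves to *goal* with probability $\delta$ and to $j$ with probability $(1-\delta)\ell_j$. A further action *quit* moves to *fail* with probability $\frac12(1-\frac\delta2x_0(i))$, and otherwise to *goal*. We claim that for all $t\ge0$,

$$1-p_{\le t+1}(i)=\tfrac12(1-\delta)^t\big(1-\tfrac\delta2x_t(i)\big).\tag{7}$$

With one step left, *quit* misses the goal with probability at most $9/16$. The other actions miss it with probability $1-\delta\ge3/4$. This proves (7) for $t=0$.

For $t\ge1$, the induction hypothesis shows that the best action other than *quit* misses the goal with the probability on the right of (7). That probability is at most $\frac12(1-\delta)(1+\frac\delta2)\le\frac12(1-\frac\delta2)$, so *quit* is no better. This proves (7). Rearranging it at $t=H$ gives the identity in the lemma.

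Expanding $(1-\delta)^{-H}=\sum_{i\ge0}\binom{H+i-1}{i}\delta^i$ and using

$$H\binom{H+i-2}{i-1}-\binom{H+i-1}{i}=(i-1)\binom{H+i-2}{i}$$

gives $\xi=2\sum_{i\ge2}(i-1)\binom{H+i-2}{i}\delta^{i-1}$. We have $\binom{H+i-2}{i}\le H^i$, $i-1\le2^{i-2}$ and $H\delta\le1/4$. So the term with index $i$ lies between $0$ and $2H^2\delta\,2^{-(i-2)}$. Summing gives both bounds. ∎

## B Proof of Proposition 7

We first build a Boolean network, whose nodes are updated simultaneously. It has *clock nodes*, each of which copies another clock node, and further nodes numbered $1,\dots,n$. The update of node $i$ is a disjunction of conjunctions. Each conjunction has at most three members, taken from the clock nodes and the nodes $1,\dots,i$, without negation.

**Functions of time.** Let $b$ be a Boolean function on $\{0,\dots,2^h-1\}$ given by a circuit. The product of the first $h$ primes is at least $2^h$. By Chinese remaindering, we can construct a polynomial-size circuit that computes $b(t)$ from the indicator bits of the residues of $t$ modulo these primes. Push its negations to the inputs and insert copy gates, so that each gate reads only the preceding layer. Let $\Delta$ be its depth.

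Cycles of clock nodes supply, at time $t$, the indicator bits for $t+\Delta$ and their negations. Make each gate a node, and initialize a gate in layer $l$ to its value on the residues of $\Delta-l$. At time $t$ it then has its value on the residues of $t+\Delta-l$. So the output node has value $b(t)$ at every time $t<2^h$.

**Quantifiers.** Let $\Psi_i(k)$ be defined like $\Psi(k)$, with $i$ in place of $q$. Then $\Psi_0=\varphi$ and

$$\Psi_i(k)=\Psi_{i-1}(2k)\circ_i\Psi_{i-1}(2k+1),$$

where $\circ_i$ is $\vee$ or $\wedge$ according to $\mathsf Q_i$.

Let $Z_0$ be a node with value $\varphi(t)$. For $1\le i\le q$, build three nodes as above:

- $\mathit{load}_i$ is true when $t-i+2\equiv2^{i-1}\pmod{2^i}$;
- $\mathit{join}_i$ is true when $t-i+2\equiv0\pmod{2^i}$;
- $\mathit{hold}_i$ is true at all other times.

Add a node $Z_i$, initially false, with update

$$Z_i\leftarrow(\mathit{load}_i\wedge Z_{i-1})\vee\big(\mathit{join}_i\wedge(Z_i\circ_iZ_{i-1})\big)\vee(\mathit{hold}_i\wedge Z_i).$$

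After distributing, this has the permitted shape.

We claim that $Z_i$ has value $\Psi_i(k)$ at time $\tau_i(k)=(k+1)2^i+i-1$, provided this time is below $2^h$. The claim is clear for $i=0$. For $i\ge1$, the node loads $Z_{i-1}$ at time $\tau_{i-1}(2k)$ and holds it. It joins it with $Z_{i-1}$ at time $\tau_{i-1}(2k+1)=\tau_i(k)-1$. The claim follows by induction.

**From the network to a system.** Each node becomes a variable, with initial value $0$ for true and $-1$ for false. Clock variables copy each other as before. Put $\rho=2^{-h-2}$. Each conjunction in the update of node $i$ becomes a form of $i$. In it, $i$ itself has coefficient $1-2\rho$ if it is a member, and every other member has coefficient $\rho$. The system is normalized, and all its values are nonpositive.

Give the clock nodes the number $0$. We claim that a true node has value $0$, and that a node with number $i$ that is false at time $t$ has value at most $-\rho^i(1-2\rho)^t$. This holds at time $0$, and for clock nodes at all times.

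If node $i$ is true at time $t+1$, one of its conjunctions has only true members, and that form has value $0$. If it is false, every conjunction has a false member $j\le i$. This member contributes at most $-\rho^i(1-2\rho)^{t+1}$ if $j=i$, and at most $-\rho^{j+1}(1-2\rho)^t$ if $j<i$. Both bounds suffice, which proves the claim.

For $t\le2^h$ we have $(1-2\rho)^t\ge1/2$, so false nodes have value at most $-\rho^n/2$. Let $e\ge(h+2)n+2$, and add the variable

$$Y\leftarrow\max\big(0,\ \tfrac12Z_q+2^{-e}\big).$$

It has value exactly $2^{-e}$ or $0$, according to whether $Z_q$ was true or false one step earlier. In particular, it equals $2^{-e}\Psi(k)$ at time $\tau_q(k)+1=(k+1)2^q+q$. No variable reads $Y$, so its initial value is free. Since $n$ is polynomial in $|\varphi|+h$, the proposition follows. ∎

## C Proof of Proposition 8

View the sweeping machine as moving alternately leftwards and rightwards over a tape, appending a cell at each turn. Sweep number $k\ge0$ starts at time

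$$T_k=k(|W|+1)+k(k-1)/2.$$

A *round* is a leftward sweep followed by a rightward sweep. One cell is marked as the origin, and cells to its left are ignored.

In one round the machine can advance a one-tape Turing machine by at least one step, unless that machine has halted. It performs a pending left move during the leftward sweep and a pending right move during the rightward sweep. The tape gains a cell on the right in each round, so there is always room. Simulating a universal machine in this way, and halting at a turn once it has halted, proves (b).

For (a), padding gives an EXPTIME-complete language $L_0\subseteq\{0,1\}^*$ and a deterministic one-tape machine that decides it in fewer than $2^n$ steps on all inputs of length $n\ge n_0$. It suffices to define $f$ for $L_0$ and for inputs of length at least $n_0$.

Our tape has three tracks, starting at the origin. Two hold $n$-bit counters $x$ and $y$, least significant bit first. The third holds a configuration of the Turing machine on the $n$-bit string $x$. The initial word has $n=n_0$, $x=y=0$, the corresponding initial configuration, and a spare blank cell. Each round does the following.

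1. It advances the Turing machine as above. During the leftward sweep it also records whether $x$ and $y$ consist only of ones.
2. During the rightward sweep it increments $y$. If $y$ overflows, it resets $y$, increments $x$, and overwrites the third track with the initial configuration for the new $x$. If $x$ also overflows, both counters become $0$ with $n+1$ bits.
3. It ends in $q_{\rm yes}$ if the third track now shows an accepting configuration, and in $q_{\rm no}$ otherwise. Both states begin the next round in the same way.

All of this needs only finite control.

Let $\alpha$ have length $n\ge n_0$ and numerical value $x$, and number the rounds from $0$. At the start of round

$$r=\sum_{j=n_0}^{n-1}4^j+x2^n+2^n-1,$$

the counters hold $x$ and $2^n-1$. The Turing machine has then been run on $\alpha$ for $2^n-1$ rounds and has halted. So the state is $q_{\rm yes}$ exactly when $\alpha\in L_0$. Take $f(\alpha)=T_{2r}$, which is computable in polynomial time. ∎

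## D Proof of Theorem 2(b) and (c)

**Membership in PSPACE.** The map in (1) does not increase distances in the maximum norm. Round every iterate to a multiple of $\varepsilon/(2H)$. The total error is then at most $\varepsilon/2$, and all numbers have polynomially many bits.

**PSPACE-hardness.** Take a closed quantified Boolean formula with $q$ variables; deciding its truth is PSPACE-complete [16]. Apply Proposition 7 with $h=q+1$ and $k=0$. It gives a variable $Y$ whose value at time $2^q+q$ is $\eta=2^{-e}$ if the formula is true, and $0$ otherwise.

Add $\mathit{res}\leftarrow Y/2-\eta/4$. At time $H=2^q+q+1$ this variable has value $\pm\eta/4$. Apply Lemma 5 with $\delta=\eta/(32H^2)$. Then $0\le\xi\le\eta/8$ and $(1-\delta)^H\ge3/4$. Hence

$$p_{\le H+1}(\mathit{res})-\frac{1+H\delta}2$$

is at least $\delta\eta/64$ if the formula is true, and at most $-\delta\eta/64$ otherwise. Reachability is a special case of the reward problem, so this proves (b).

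**Polynomial-time approximation.** Let $n=|S|$ and $0<\varepsilon<1$. The differences $\Delta_t=\|p_{\le t+1}-p_{\le t}\|_\infty$ are nonincreasing, again because the iteration does not increase distances. Each coordinate of $p_{\le t}$ is nondecreasing in $t$ and stays in $[0,1]$, so $\sum_t\Delta_t\le n$. Hence $\Delta_t\le n/(t+1)$, and for every integer $\tau\ge0$,

$$|p_{\le\tau}(s)-p_{\le H}(s)|\le2n\,|\tau-H|/H.\tag{8}$$

For $\tau\ge H/2$ this follows by summing the differences. For smaller $\tau$ the right side exceeds $1$.

Let $k=\lceil32n^2/\varepsilon^3\rceil$. If $H\le k$, run value iteration. Otherwise form the product of the MDP with a counter that starts at $k$ and, after each step, decreases independently with probability $k/H$. The run fails if the counter reaches $0$ and *goal* has not been reached by that step. The maximal probability $V$ of eventually reaching *goal* in this product is computable in polynomial time by linear programming [3].

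The time $\tau$ at which the counter reaches $0$ is a sum of $k$ independent geometric variables. It has mean $H$ and variance at most $H^2/k$.

Conditioned on all the counter's coin flips, any policy of the product is a policy of the original MDP. So by (8),

$$V\le\mathbb E\,p_{\le\tau}(s)\le p_{\le H}(s)+2n/\sqrt k\le p_{\le H}(s)+\varepsilon.$$

Conversely, put $\zeta=\varepsilon/(4n)$ and $H'=\lceil(1-\zeta)H\rceil$. Ignore the counter and follow an optimal policy for horizon $H'$. By (8) and Chebyshev's inequality,

$$V\ge p_{\le H'}(s)-\Pr[\tau<H']\ge p_{\le H}(s)-2n\zeta-\frac1{k\zeta^2}\ge p_{\le H}(s)-\varepsilon.$$

This proves (c). ∎

## E Proof of Theorem 3

Apply Theorem 9 to the machine of Proposition 8(b). Consider the monotone system with simultaneous updates

$$X\leftarrow CG+DX',\qquad G\leftarrow(BX)^+,\qquad X'\leftarrow X,$$

started at $(X,G,X')=(x_0,(Bx_0)^+,x_0)$. Its value is $(x_t,(Bx_t)^+,x_t)$ at time $2t$, and $(x_{t+1},(Bx_t)^+,x_t)$ at time $2t+1$. So its trajectory contains $0$ exactly when the machine halts. Scaling preserves this property. Only the initial vector depends on the initial word.

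For the first claim, scale to weight at most $\gamma$, write $y_t$ for the trajectory, and apply Lemma 4. The vector $-y_0$, extended by $0$ at $\bot$, is a fixed point of (1). It is the only one, since $\gamma<1$. As $v_t=y_t-y_0$, we have $v_{t+1}=v_t$ exactly when $y_t=0$.

For the second claim, scale to weight at most $1/2$ and so that all entries of $y_0$ lie in $[-\frac12,\frac12]$. Let action $\ell$ move to $j$ with probability $\ell_j$, and split the remaining probability equally between *goal* and *fail*. The resulting operator $\Phi$ does not depend on the initial word and contracts by a factor $1/2$. In particular, the MDP has no end components outside *goal* and *fail*, as [18] requires.

Writing $\mathbf h$ for the constant vector with entries $1/2$, we have $\Phi(\mathbf h)=\mathbf h$ and $\Phi(\mathbf h+y_t)=\mathbf h+y_{t+1}$. Hence the orbit of $\mathbf h+y_0$ contains the fixed point exactly when the machine halts. ∎
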